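\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ddd{\,\mathrm{d}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\bM{\mathbf{M}}
\newcommand\be{\mathbf{e}}
\newcommand\thr{\mathbf{a}_{d,\alpha}^{*}\mathbf{S}_d^{*}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Precompactness on fractional surfaces]{An elementary proof of precompactness for sharp Fourier extension on fractional surfaces}
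\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sharp Fourier restriction theory, extremal sequences, Strichartz inequalities, bilinear estimates.}

\begin{abstract}
Di and Yan proved that all extremal sequences for Fourier extension on the surface $(\xi,|\xi|^\alpha)$, $\alpha\geq2$, are precompact up to symmetries exactly when the sharp constant exceeds an explicit multiple of the constant for the paraboloid. We give a short self-contained proof in every dimension. It needs no refined Strichartz inequality and no local smoothing, and it replaces Tao's bilinear restriction theorem by a direct $TT^*$ argument. We also recover the existence of extremals in dimension two for $\alpha\in[2,\alpha_0)$, where $\alpha_0>5$.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq1$, $\alpha\geq2$ and $D:=-i\nabla$. The \textit{$\alpha$-Strichartz inequalities} of Kenig, Ponce and Vega \cite[Theorem 3.1]{KPV1991} read
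\begin{equation}\label{E:Strichartz}
\big\||D|^{\frac{\alpha-2}{a}}e^{it|D|^\alpha}f\big\|_{L_t^a(\bR)L_x^b(\bR^d)}\lesssim\|f\|_{L^2(\bR^d)},\qquad \frac2a+\frac db=\frac d2,\quad 2<a,b<\infty.
\end{equation}
The case $a=b$ is a Fourier extension estimate for the \textit{fractional surface} $(\xi,|\xi|^\alpha)$. Its exponent, operator and sharp constant are
\[q:=\frac{2d+4}{d},\qquad Ef:=|D|^{\frac{\alpha-2}{q}}e^{it|D|^\alpha}f,\qquad \bM=\bM_{d,\alpha}:=\|E\|_{L^2(\bR^d)\to L^q(\bR^{d+1})}.\]
We write $\mathbf{S}_d^*:=\bM_{d,2}$ for the constant of the paraboloid.

The \textit{symmetries} of the problem are the maps
\[f(x)\mapsto h^{d/2}\big(e^{it_0|D|^\alpha}f\big)(hx+x_0),\qquad (h,t_0,x_0)\in\bR_+\times\bR\times\bR^d.\]
They form a group and preserve both $\|f\|_2$ and $\|Ef\|_q$. An \textit{extremal} is a unit vector $f\in L^2$ with $\|Ef\|_q=\bM$, and an \textit{extremal sequence} consists of unit vectors with $\|Ef_n\|_q\to\bM$. A sequence is \textit{precompact up to symmetries} if it has an $L^2$-convergent subsequence once a suitable symmetry is applied to each term.

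The earlier work closest to our subject is the following.
\begin{itemize}
\item \textbf{Paraboloid:} Extremals exist by Kunze \cite{Kunze2003} for $d=1$, and by Shao \cite{Shao2009} for all $d$. The latter proof rests on the refined Strichartz inequality that B\'egout and Vargas \cite{BV2007} derived from Tao's bilinear theorem \cite{Tao2003}. For $d\leq2$ the extremals are Gaussians \cite{Foschi2007,HZ2006}.
\item \textbf{Sphere:} Christ and Shao \cite{CS2012} proved existence on $\mathbb{S}^2$. Frank, Lieb and Sabin \cite{FLS2016} found a precompactness criterion in all dimensions, and Shao and Wang \cite{SW2025} recently treated spherical caps by profile decomposition. The last two papers also depend on \cite{Tao2003}.
\item \textbf{Fractional surfaces:} See \cite{JPS2010,JSS2017,OQ2018} for $\alpha=4$ and \cite{BOQ2020,DY2023} for $d=1$.
\item \textbf{Other situations:} For $L^p$ data, see \cite{BOS2026,DLY2024,Stovall2020}.
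\end{itemize}

Di and Yan \cite{DY2022} treated general $(d,\alpha)$. The purpose of this article is to give a simpler proof of their two main theorems.

\begin{thm}[\cite{DY2022}]\label{T:Existence}
There is $\alpha_0>5$ such that $\bM_{2,\alpha}$ has an extremal whenever $2\leq\alpha<\alpha_0$.
\end{thm}

This follows by a short computation from the next criterion, which is the main result.

\begin{thm}[\cite{DY2022}]\label{T:Precompactness}
Let $d\geq1$ and $\alpha\geq2$. The strict inequality
\begin{equation}\label{E:Strict}
\bM_{d,\alpha}>\thr,\qquad \mathbf{a}_{d,\alpha}^*:=(\alpha-1)^{\frac{-1}{2d+4}}(\alpha/2)^{\frac{-d}{2d+4}},
\end{equation}
is necessary and sufficient for every extremal sequence to be precompact up to symmetries. In particular, it implies that an extremal exists.
\end{thm}

The proof in \cite{DY2022} first establishes a refined Strichartz inequality. This takes Tao's theorem, Littlewood--Paley theory, a quasi-orthogonality lemma for Whitney pairs and a summation theorem from \cite{BV2007}. It then runs the missing mass method twice, using two local smoothing estimates and a Br\'ezis--Lieb type lemma. None of these tools is needed here. Apart from \eqref{E:Strichartz}, the classical Stein--Tomas estimate \eqref{E:ST} and textbook analysis, everything that enters Theorem \ref{T:Precompactness} is proved below.

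There are two simplifications. The first is that one inequality can do the work of both the refined Strichartz and the local smoothing estimates. If $f$ and $g$ are unit vectors whose Fourier supports lie in a fixed annulus, at distance $r$ from each other, then
\begin{equation}\label{E:Main}
\|Ef\cdot Eg\|_{q/2}\lesssim\big(r^{-d/2}\|Ef\|_\infty\big)^\gamma
\end{equation}
for some $\gamma>0$. By strict convexity, an extremal sequence cannot split into two substantial parts whose extensions have a small product. Viewed at the frequency scale that holds half of its mass, it therefore loses no mass to infinity, by \eqref{E:Main} with $r$ large. It also has a nonzero weak limit after translations, by \eqref{E:Main} with $r$ fixed.

The second is that \eqref{E:Main} only requires a bilinear $L^2\times L^2\to L^p$ estimate for \emph{some} $p<q/2$, and such an estimate has a direct proof. We freeze one wave, apply $TT^*$ to the other, and gain a power on each dyadic time scale by the Cauchy--Schwarz inequality. No induction on scales, pigeonholing or $\eps$-removal is involved.

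Several ingredients are borrowed. Theorem \ref{T:Bilinear} below is a weak form of Tao's theorem, so only its proof can be new. The dyadic $TT^*$ argument is due to Tomas \cite{Tomas1975}, and the idea of inserting a better estimate into it appears in \cite{Bourgain1991,MT2004}. The grouping of resonant pairs and the transversality behind Lemma \ref{L:Geometry} come from \cite{Tao2003}, which builds on Wolff \cite{Wolff2001}. Weighting a tube by the mass of the other wave goes back to \cite{Tao2001}, and the Whitney decomposition to \cite{TVV1998}. Section \ref{S:Concentration} is an instance of Lions' method \cite{Lions1984}, with frequency localized before space as in \cite{BOQ2020,CS2012,Kunze2003,OQ2018,Stovall2020}.

Section \ref{S:Bilinear} proves \eqref{E:Main}, up to a short geometric lemma given in Appendix \ref{S:Geometry}. Section \ref{S:Approximate} identifies the threshold in \eqref{E:Strict} and proves necessity. Section \ref{S:Concentration} proves sufficiency, and Section \ref{S:Existence} deduces Theorem \ref{T:Existence}.

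Our Fourier transform is unitary, and $f_A$ is defined by $\widehat{f_A}:=\mathbf{1}_A\widehat f$. The norm $\|\cdot\|_p$ is taken in all variables of the function, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. An \textit{annulus} is a set $\cA_\Lambda:=\{\Lambda^{-1}\leq|\xi|\leq\Lambda\}$ with $\Lambda>1$. Implicit constants may depend on $d$ and $\alpha$.

\section{Bilinear restriction and separated frequencies}\label{S:Bilinear}
We work with a class of phases that is stable under rescaling.

\begin{definition}
A smooth function $\phi:\bR^d\to\bR$ is \textit{elliptic} if $\Hess\phi\geq\kappa I$ for some $\kappa>0$ and each derivative of $\phi$ of order at least two is bounded. Constants may depend on $\kappa$ and on these bounds, but not otherwise on $\phi$.
\end{definition}

An elliptic phase satisfies
\begin{equation}\label{E:Monotone}
(\nabla\phi(\xi)-\nabla\phi(\xi'))\cdot(\xi-\xi')\geq\kappa|\xi-\xi'|^2.
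\end{equation}
Its rescalings
\[\phi^{\xi_0,r}(\eta):=r^{-2}\big[\phi(\xi_0+r\eta)-\phi(\xi_0)-r\nabla\phi(\xi_0)\cdot\eta\big]\]
are elliptic, uniformly for $\xi_0\in\bR^d$ and bounded $r>0$. If $\widehat g(\eta)=r^{d/2}\widehat f(\xi_0+r\eta)$, then
\begin{equation}\label{E:Rescale}
\big|e^{it\phi(D)}f(x)\big|=r^{d/2}\big|\big(e^{ir^2t\phi^{\xi_0,r}(D)}g\big)(rx+rt\nabla\phi(\xi_0))\big|.
\end{equation}
On each annulus $\cA_\Lambda$, the function $|\xi|^\alpha$ equals an elliptic phase $h(|\xi|^2)$. Indeed, take $\zeta\in C_c^\infty(\bR_+;[0,1])$ equal to $1$ on $[\Lambda^{-2},\Lambda^2]$, and let $h$ solve $h''=\zeta\cdot(s^{\alpha/2})''$ with $h(s)=s^{\alpha/2}$ on that interval. Then $h''\geq0$, $h'(0)>0$, and $h$ is affine near $0$ and near $\infty$.

We next record the standard kernel bounds. For $0<\delta\leq1$ fix a weight
\[\omega(x)\sim\delta^d\langle\delta x\rangle^{-d-1},\qquad\supp\widehat\omega\subset B(0,\delta).\]
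To obtain one, convolve $\langle x\rangle^{-d-1}$ with a nonzero, nonnegative Schwartz function with Fourier support in $B(0,1)$, and dilate. Note that $\|\omega\|_1\sim1$ and $\omega*\omega\lesssim\omega$. If $b$ is supported within $O(\delta)$ of a point $\theta$ and $|\nabla^kb|\lesssim_k\delta^{-k}$ for all $k\geq0$, then
\begin{equation}\label{E:Tube}
\Big|\int e^{ix\cdot\xi+it\phi(\xi)}b(\xi)\ddd\xi\Big|\lesssim\omega(x+t\nabla\phi(\theta)),\qquad|t|\leq4\delta^{-2}.
\end{equation}
This follows on substituting $\xi=\theta+\delta\eta$ and integrating by parts, since $e^{it\delta^2\phi^{\theta,\delta}(\eta)}b(\theta+\delta\eta)$ has bounded support and bounded derivatives. For $|t|\geq\delta^{-2}$, the points $t\nabla\phi(\theta)$ with $\theta\in\delta\bZ^d$ are $\kappa/\delta$-separated by \eqref{E:Monotone}. Hence
\begin{equation}\label{E:Overlap}
\sum_{\theta\in\delta\bZ^d}\omega(x+t\nabla\phi(\theta))\lesssim\delta^d,\qquad|t|\geq\delta^{-2}.
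\end{equation}
Fix a partition of unity $\beta_\theta(\xi)=\beta((\xi-\theta)/\delta)$, $\theta\in\delta\bZ^d$, with $0\leq\beta\in C_c^\infty((-1,1)^d)$. Using it with $\delta=|t|^{-1/2}$ when $|t|\geq1$, we obtain from \eqref{E:Tube} and \eqref{E:Overlap} that
\begin{equation}\label{E:Decay}
\Big|\int e^{ix\cdot\xi+it\phi(\xi)}\psi(\xi)\ddd\xi\Big|\lesssim\langle t\rangle^{-d/2},
\end{equation}
uniformly for $\psi$ in a bounded subset of $C_c^\infty$. Operators $U(t)$ that are uniformly bounded on $L^2$ and satisfy $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}$ map $L^2$ to $L^q_{t,x}$; this is a classical non-endpoint case of \cite[Theorem 1.2]{KT1998}. So \eqref{E:Decay} gives the Stein--Tomas estimate
\begin{equation}\label{E:ST}
\|e^{it\phi(D)}g\|_q\lesssim\|g\|_2,\qquad\supp\widehat g\subset B(0,2).
\end{equation}

Now let $\phi$ be elliptic with $\nabla\phi(0)=0$, let $|\be|=1$, and let $\eps\in(0,1/12]$ be the constant of Lemma \ref{L:Geometry}. We freeze a wave
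\[v:=e^{it\phi(D)}g,\qquad\|g\|_2=1,\qquad\supp\widehat g\subset B(\be,\eps),\]
and note that $\|v\|_\infty+\|v\|_q\lesssim1$. Take a real $\psi\in C_c^\infty(B(0,2\eps))$ equal to $1$ on $B(0,\eps)$. Take also a smooth partition of unity $1=\sum_{R=1,2,4,\ldots}\chi_R(t)$, where $\chi_1$ has compact support and, for $R\geq2$, $\chi_R(t)=\chi(t/R)$ with $\supp\chi\subset\{1\leq|t|\leq4\}$. Put
\[K_R(t,x):=\frac{\chi_R(t)}{(2\pi)^d}\int e^{ix\cdot\xi+it\phi(\xi)}\psi(\xi)^2\ddd\xi,\qquad L_RH:=\bar v\cdot\big(K_R*(vH)\big).\]
Space-time convolution with $K_R$ has the multiplier $\sqrt{2\pi}\,\widehat{\chi_R}(\tau-\phi(\xi))\psi(\xi)^2$, so
\begin{equation}\label{E:Trivial}
\|K_R*F\|_2\lesssim R\|F\|_2.
\end{equation}
The decay \eqref{E:Decay} alone would bound $L_R$ on $L^2$ by $R^{1-d/2}$. The key point is to gain a power of $R$.

\begin{lemma}\label{L:Key}
For all $H\in L^2(\bR^{d+1})$ we have $\|L_RH\|_2\lesssim R^{\frac34-\frac d2}\|H\|_2$.
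\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{L:Key}}]
Let $\|H\|_2=1$ and $\delta:=R^{-1/2}$. By \eqref{E:Trivial} we may assume that $R$ is so large that $\sqrt d\,\delta\leq\eps$. For $\theta,\sigma\in\delta\bZ^d$ define
\[w_\theta:=\beta_\theta(D)K_R*(vH),\qquad v_\sigma:=\beta_\sigma(D)v,\qquad W_\theta(t,x):=\mathbf{1}_{\{R\leq|t|\leq4R\}}\,\omega(x+t\nabla\phi(\theta)).\]
Then $L_RH=\sum w_\theta\bar v_\sigma$, where from now on $\theta\in B(0,3\eps)$ and $\sigma\in B(\be,3\eps)$. Also $\sum_\sigma\|v_\sigma(t)\|_2^2\leq1$ for every $t$. By \eqref{E:Tube} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E:Key-1}
|w_\theta|^2\lesssim(W_\theta*|v|^2)\,(W_\theta*|H|^2).
\end{equation}

\textit{Step 1: orthogonality.} Divide the pairs $(\theta,\sigma)$ into the classes
\[P=P_{k,\eta}:=\{(\theta,\sigma):\ \sigma-\theta=\eta,\ \ k\leq\phi(\sigma)-\phi(\theta)<k+\delta\},\qquad(k,\eta)\in\delta\bZ\times\delta\bZ^d.\]
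Since $\widehat{\chi_R}(\tau)=R\widehat\chi(R\tau)$, deleting the frequencies $|\tau-\phi(\xi)|>\delta$ changes $w_\theta$ by $O_N(R^{-N})$ in $L^2$, for any $N$. After this deletion, each product $w_\theta\bar v_\sigma$ from $P_{k,\eta}$ has space-time Fourier support within $O(\delta)$ of $-(k,\eta)$. These balls have bounded overlap. There are $O(R^d)$ pairs and the $v_\sigma$ are bounded, so Plancherel's theorem gives
\begin{equation}\label{E:Key-2}
\|L_RH\|_2^2\lesssim\sum_P\Big\|\sum_{(\theta,\sigma)\in P}w_\theta\bar v_\sigma\Big\|_2^2+R^{-d}.
\end{equation}

\textit{Step 2: the mass of $v$ on the tubes of one class.} Within a class $P$, the point $\theta$ determines $\sigma$. Let $\Theta_P$ be the set of those $\theta$ that occur. We claim that, pointwise,
\begin{equation}\label{E:Key-3}
\sum_{\theta\in\Theta_P}W_\theta*|v|^2\lesssim\delta^{d-1}.
\end{equation}
The hypotheses on $v$ are translation invariant, so it is enough to check this at the origin. The spatial convolution $\omega*(v_\sigma\bar v_{\sigma'})$ vanishes unless $|\sigma-\sigma'|\lesssim\delta$. Hence
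\[\omega*|v(-t)|^2\lesssim\sum_\sigma\omega*|v_\sigma(-t)|^2.\]
Using \eqref{E:Tube} with a bump equal to $1$ on $\supp\beta_\sigma$, and then Cauchy--Schwarz, we also have
\[|v_\sigma(-t,x)|^2\lesssim\big(\omega*|v_\sigma(0)|^2\big)(x-t\nabla\phi(\sigma)),\qquad|t|\leq4R.\]
Since $\omega*\omega\lesssim\omega$, these two bounds give
\begin{align*}
(W_\theta*|v|^2)(0,0)&=\int_{R\leq|t|\leq4R}\big(\omega*|v(-t)|^2\big)(t\nabla\phi(\theta))\ddd t\\
&\lesssim\sum_\sigma\int|v_\sigma(0,y)|^2\int_{R\leq|t|\leq4R}\omega\big(t[\nabla\phi(\theta)-\nabla\phi(\sigma)]-y\big)\ddd t\ddd y.
\end{align*}
Substitute $t=Rs$. By Lemma \ref{L:Geometry}, the sum of the inner integrals over $\theta\in\Theta_P$ is $O(R\delta^d\cdot\delta)=O(\delta^{d-1})$, uniformly in $\sigma$ and $y$. This proves \eqref{E:Key-3}.

\textit{Step 3: summation.} By \eqref{E:Key-1}, \eqref{E:Key-3} and Cauchy--Schwarz within a class,
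\[\Big|\sum_{(\theta,\sigma)\in P}w_\theta\bar v_\sigma\Big|^2\lesssim\delta^{d-1}\sum_{(\theta,\sigma)\in P}(W_\theta*|H|^2)\,|v_\sigma|^2.\]
By \eqref{E:Overlap}, we have $\sum_\theta(W_\theta*|H|^2)(t,x)\lesssim\delta^d\int_{|t-s|\leq4R}\|H(s)\|_2^2\ddd s$. The sum over $P$ in \eqref{E:Key-2} is therefore at most a constant times
\[\delta^{2d-1}\iint_{|t-s|\leq4R}\|H(s)\|_2^2\sum_\sigma\|v_\sigma(t)\|_2^2\ddd s\ddd t\lesssim\delta^{2d-1}R=R^{\frac32-d}.\qedhere\]
\end{proof}

\begin{thm}\label{T:Bilinear}
There is $p=p(d)\in(1,q/2)$ with the following property. If $\phi$, $\be$, $\eps$ are as above, $\supp\widehat f\subset B(0,\eps)$ and $\supp\widehat g\subset B(\be,\eps)$, then
\[\|e^{it\phi(D)}f\cdot e^{it\phi(D)}g\|_p\lesssim\|f\|_2\|g\|_2.\]
\end{thm}
\begin{proof}[\textbf{Proof of Theorem \ref{T:Bilinear}}]
If $d=1$, the map $(\xi,\xi')\mapsto(\xi+\xi',\phi(\xi)+\phi(\xi'))$ is injective on the product of the two intervals, with Jacobian $|\phi'(\xi)-\phi'(\xi')|\gtrsim1$. Plancherel's theorem gives the estimate with $p=2<3=q/2$.

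Let $d\geq2$ and $\|g\|_2=1$. We must bound $Sf:=\bar v\,e^{it\phi(D)}\psi(D)f$ from $L^2$ to $L^p$. For $H\in C_c^\infty(\bR^{d+1})$ we have $\|S^*H\|_2^2=\sum_R\langle L_RH,H\rangle$, so it suffices to sum the norms $\|L_R\|_{L^{p'}\to L^p}$. Since $\|vH\|_2\leq\|v\|_q\|H\|_{d+2}$, the bound \eqref{E:Trivial} shows that $L_R$ maps $L^{d+2}$ to its dual with norm $O(R)$. Riesz--Thorin interpolation with Lemma \ref{L:Key} gives, for $0<\lambda<1$,
\[\|L_R\|_{L^{p'}\to L^p}\lesssim R^{1-\lambda(2d+1)/4},\qquad\frac1{p'}=\frac{1-\lambda}{d+2}+\frac\lambda2.\]
Choose $\frac4{2d+1}<\lambda<\frac2d$. The first inequality makes the dyadic sum converge, and the second is equivalent to $p<q/2$.
\end{proof}

Because $p<q/2$, the pieces of a Whitney decomposition can be summed with the triangle inequality alone. This gives \eqref{E:Main}.

\begin{prop}\label{P:Separated}
There is $\gamma=\gamma(d)>0$ with the following property. Let $\|f\|_2,\|g\|_2\leq1$, and let $\widehat f,\widehat g$ be supported in subsets of $\cA_\Lambda$ at distance at least $r>0$ from each other. Then
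\[\|Ef\cdot Eg\|_{q/2}\lesssim_\Lambda\big(r^{-d/2}\|Ef\|_\infty\big)^\gamma.\]
\end{prop}
\begin{proof}[\textbf{Proof of Proposition \ref{P:Separated}}]
On $\cA_\Lambda$ the weight $|\xi|^{(\alpha-2)/q}$ is bounded and $|\xi|^\alpha$ equals an elliptic phase $\phi$. Fix an $\eps$ that serves for all $\phi^{\xi_0,\rho}$ with $\rho\leq4\Lambda$. The maximal dyadic cubes $Q\times Q'\subset\bR^{2d}$ with $\diam Q\leq\eps\dist(Q,Q')$ partition the complement of the diagonal. By maximality, $\dist(Q,Q')$ is comparable to the side length $\ell$, so each cube has $O_\Lambda(1)$ partners.

Only cubes that meet $\supp\widehat f\times\supp\widehat g$ matter. For these, $\ell\gtrsim_\Lambda r$, and the distance $\rho\sim_\Lambda\ell$ between the centers of $Q$ and $Q'$ is at most $4\Lambda$. Rescale by $\rho$ about the center of $Q$, as in \eqref{E:Rescale}, and apply Theorem \ref{T:Bilinear}. Since $d-(d+2)/p<0$, Cauchy--Schwarz at each dyadic $\ell$ yields
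\[\|Ef\cdot Eg\|_p\lesssim_\Lambda\sum_{\ell\gtrsim r}\ell^{d-\frac{d+2}p}\sum_{Q\times Q'\text{ of side }\ell}\|f_Q\|_2\|g_{Q'}\|_2\lesssim_\Lambda r^{d-\frac{d+2}p}.\]
On the other hand, $\|Ef\cdot Eg\|_q\leq\bM\|Ef\|_\infty$. Define $\gamma\in(0,1)$ by $\frac2q=\frac{1-\gamma}p+\frac\gamma q$. Then $(1-\gamma)(d-\frac{d+2}p)=-\frac{\gamma d}2$, and H\"older's inequality finishes the proof.
\end{proof}

To confine an extremal sequence to an annulus, we use a standard consequence of \eqref{E:Strichartz}.

\begin{lemma}\label{L:Scales}
Let $\alpha>2$. There is $s>0$ such that, if $\widehat f$ is supported in $\{|\xi|\leq\rho\}$ and $\widehat g$ in $\{|\xi|\geq\rho'\}$, then $\|Ef\cdot Eg\|_{q/2}\lesssim(\rho/\rho')^s\|f\|_2\|g\|_2$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{L:Scales}}]
For small $s>0$, take the pairs $(a_\pm,b_\pm)$ in \eqref{E:Strichartz} with $\frac1{a_\pm}=\frac1q\pm\frac s{\alpha-2}$. Then
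\[\|Ef\cdot Eg\|_{q/2}\leq\|Ef\|_{L_t^{a_-}L_x^{b_-}}\|Eg\|_{L_t^{a_+}L_x^{b_+}}\lesssim\||D|^sf\|_2\,\||D|^{-s}g\|_2.\qedhere\]
\end{proof}

\section{Approximate symmetry}\label{S:Approximate}
The threshold in \eqref{E:Strict} comes from concentration at a nonzero frequency. Given $\xi_n\in\bR^d$ and $r_n>0$, let $\phi_n:=\phi^{\xi_n,r_n}$ with $\phi(\xi)=|\xi|^\alpha$, and define
\[T_ng:=|\xi_n+r_nD|^{\frac{\alpha-2}q}e^{it\phi_n(D)}g.\]
If $\widehat g(\eta)=r_n^{d/2}\widehat f(\xi_n+r_n\eta)$, the change of variables \eqref{E:Rescale} gives
\begin{equation}\label{E:Tn}
\|g\|_2=\|f\|_2,\qquad\|T_ng\|_q=\|Ef\|_q,\qquad\|T_ng\|_\infty=r_n^{-d/2}\|Ef\|_\infty.
\end{equation}
In particular $\|T_n\|=\bM$, where operator norms are from $L^2$ to $L^q$. The next lemma is a form of the asymptotic Schr\"odinger behavior found in \cite[Lemma 4.1]{DY2022}.

\begin{lemma}\label{L:Asymptotic}
Suppose that $r_n\to0$ and $\xi_n\to\xi_*\neq0$. Let $J$ be the positive square root of $\frac12\Hess\phi(\xi_*)$, and set $Tg:=|\xi_*|^{(\alpha-2)/q}e^{it|JD|^2}g$. Then $\|T\|=\thr$, and $T_ng\to Tg$ in $L^q$ for every $g\in L^2$.
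\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{L:Asymptotic}}]
We have $(\det J)^2=(\alpha-1)(\alpha/2)^d|\xi_*|^{d(\alpha-2)}$. The substitution $x\mapsto Jx$ therefore gives
\[\|T\|=|\xi_*|^{\frac{\alpha-2}q}(\det J)^{-\frac1{d+2}}\,\mathbf{S}_d^*=\thr.\]
For the convergence we may assume $\widehat g\in C_c^\infty$, because $\|T_n\|=\bM$. By Taylor's theorem, $\phi_n(\eta)\to|J\eta|^2$ locally uniformly. So the Hausdorff--Young inequality gives $T_ng(t)\to Tg(t)$ in $L_x^q$ for each $t$. For large $n$, the $\phi_n$ agree on $\supp\widehat g$ with uniformly elliptic phases, and \eqref{E:Decay} yields
\[\|T_ng(t)\|_q^q\leq\|T_ng(t)\|_\infty^{4/d}\,\|T_ng(t)\|_2^2\lesssim_{g,\xi_*}\langle t\rangle^{-2}.\]
Dominated convergence in $t$ completes the proof.
\end{proof}

\begin{coro}\label{C:Necessity}
We always have $\bM\geq\thr$. If equality holds, then some extremal sequence is not precompact up to symmetries.
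\end{coro}
\begin{proof}[\textbf{Proof of Corollary \ref{C:Necessity}}]
Take $\xi_n=\be$ with $|\be|=1$, and $r_n\to0$. Choose unit vectors $g_k$ with compact Fourier support and $\|Tg_k\|_q\to\thr$. Apply Lemma \ref{L:Asymptotic} and \eqref{E:Tn} to $g_k$, with $n=n(k)$ large. This gives unit vectors $f_k$ with $\supp\widehat f_k\subset B(\be,1/k)$ and $\|Ef_k\|_q\to\thr$, which proves the inequality.

After arbitrary symmetries, the Fourier supports lie in balls $B(h_k\be,h_k/k)$. Along any subsequence on which $h_k$ converges in $[0,\infty]$, these balls either shrink or escape to infinity. Hence the transformed sequence tends weakly to zero, and no subsequence converges in norm.
\end{proof}

\section{Method of frequency concentration}\label{S:Concentration}
Throughout this section $(f_n)$ is an extremal sequence, and
\[\mu_n:=|\widehat f_n|^2\ddd\xi,\qquad I_n(A,B):=\|Ef_{n,A}\cdot Ef_{n,B}\|_{q/2}.\]
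By H\"older's inequality,
\begin{equation}\label{E:Removal}
\text{removing a set $X$ from $A$ and $B$ changes $I_n(A,B)$ by at most $2\bM^2\mu_n(X)^{1/2}$.}
\end{equation}

\begin{lemma}\label{L:Splitting}
Let $A_n,B_n$ be disjoint sets with $\mu_n(A_n)\to m$ and $\mu_n(B_n)\to1-m$. If $I_n(A_n,B_n)\to0$, then $m\in\{0,1\}$.
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{L:Splitting}}]
We have $f_n-f_{n,A_n}-f_{n,B_n}\to0$ in $L^2$. Integrate the inequality
\[|y+z|^q\leq|y|^q+|z|^q+2q|yz|(|y|+|z|)^{q-2}\]
with $y=Ef_{n,A_n}$ and $z=Ef_{n,B_n}$. By H\"older's inequality, the last term contributes $O(I_n(A_n,B_n))$. In the limit we get $1\leq m^{q/2}+(1-m)^{q/2}$. Since $q>2$, this forces $m\in\{0,1\}$.
\end{proof}

We also need a simple fact about probability measures $\nu_n$ on $\bR^d$. If they converge vaguely to a measure $\nu$ of total mass $m$, then there are $\Lambda_n\to\infty$ with
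\begin{equation}\label{E:Gap}
\nu_n(|\eta|\leq\Lambda_n)\to m,\qquad\nu_n(|\eta|\geq\Lambda_n^2)\to1-m.
\end{equation}
Indeed, for fixed $\Lambda>1$, all limit points of $\nu_n(|\eta|\leq\Lambda)$ and $\nu_n(|\eta|<\Lambda^2)$ lie between $\nu(|\eta|<\Lambda)$ and $m$. It suffices to let $\Lambda$ grow slowly with $n$.

\begin{proof}[\textbf{Proof of Theorem \ref{T:Precompactness}}]
Necessity is Corollary \ref{C:Necessity}. Assume \eqref{E:Strict}, which forces $\alpha>2$. We pass to subsequences freely.

\textit{Step 1: confinement to annuli.} Dilate $f_n$ so that $\mu_n(|\xi|\leq1)=1/2$. A vague limit of $\mu_n$ then has mass $m\geq1/2$. Lemmas \ref{L:Scales} and \ref{L:Splitting}, applied to the two sets in \eqref{E:Gap}, show that $m=1$. The same argument for the images of $\mu_n$ under $\xi\mapsto\xi/|\xi|^2$ shows that no mass is lost at the origin. Thus
\begin{equation}\label{E:Tight}
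\lim_{\Lambda\to\infty}\sup_n\mu_n(\cA_\Lambda^c)=0.
\end{equation}

\textit{Step 2: the scale of half the mass.} Let $r_n$ be the smallest number in $\{1,\frac12,\frac14,\ldots\}$ for which some ball $B(\xi_n,r_n)$ has $\mu_n$-measure at least $1/2$. It exists because $\mu_n$ is absolutely continuous. Every ball of radius $r_n/2$ has measure less than $1/2$. There are two cases.
\begin{itemize}
\item[(I)] $r_n$ is constant. We then reset $(\xi_n,r_n):=(0,1)$, so that $T_n=E$, and put $T:=E$.
\item[(II)] $r_n\to0$. By \eqref{E:Tight} we may assume $\xi_n\to\xi_*\neq0$, and we take $T$ from Lemma \ref{L:Asymptotic}.
\end{itemize}
In both cases $\|T\|\leq\bM$ and $T_n\to T$ strongly. Put $\widehat g_n(\eta):=r_n^{d/2}\widehat f_n(\xi_n+r_n\eta)$, and let $\nu$ be a vague limit of $\nu_n:=|\widehat g_n|^2\ddd\eta$. By the choice of scale, $\nu$ has no atom of mass greater than $1/2$, and its total mass $m$ is at least $1/2$.

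We claim that $m=1$, so that $(\nu_n)$ is tight. In case (I) this is \eqref{E:Tight}. In case (II), take $\Lambda_n$ from \eqref{E:Gap} and let $A_n:=B(\xi_n,\Lambda_nr_n)$ and $B_n:=B(\xi_n,\Lambda_n^2r_n)^c$. For fixed $\Lambda$, Cauchy--Schwarz gives $\|Ef_{n,A_n\cap\cA_\Lambda}\|_\infty\lesssim_\Lambda(\Lambda_nr_n)^{d/2}$. Hence, by Proposition \ref{P:Separated},
\[I_n(A_n\cap\cA_\Lambda,B_n\cap\cA_\Lambda)\lesssim_\Lambda(\Lambda_n-1)^{-\gamma d/2}\to0.\]
Now \eqref{E:Removal} and \eqref{E:Tight} give $I_n(A_n,B_n)\to0$, and Lemma \ref{L:Splitting} gives $m=1$.

\textit{Step 3: a nonzero weak limit.} The support of $\nu$ contains at least two points. So there is a closed ball $A$ with $0\notin A$, $\nu(\partial A)=0$ and $0<\nu(A)<1$. The sets $A_n:=\xi_n+r_nA$ satisfy $\mu_n(A_n)\to\nu(A)$, and for large $n$ they lie in a fixed annulus.

Suppose that $\|T_ng_{n,A}\|_\infty\to0$. Let $A^\rho$ be the closed $\rho$-neighborhood of $A$. For $\rho>0$ and large $\Lambda$, Proposition \ref{P:Separated} and \eqref{E:Tn} give
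\[I_n\big(A_n,\ \cA_\Lambda\setminus(\xi_n+r_nA^\rho)\big)\lesssim_\Lambda\big(\rho^{-d/2}\|T_ng_{n,A}\|_\infty\big)^\gamma\to0.\]
By \eqref{E:Removal}, it follows that
\[\limsup_{n\to\infty}I_n(A_n,A_n^c)\leq2\bM^2\Big(\nu(A^\rho\setminus A)+\sup_n\mu_n(\cA_\Lambda^c)\Big)^{1/2}.\]
The right side tends to zero as $\rho\to0$ and $\Lambda\to\infty$. This contradicts Lemma \ref{L:Splitting}.

We may therefore assume that $|T_ng_{n,A}(t_n,x_n)|\geq c>0$ for some points $(t_n,x_n)$. Multiply $\widehat g_n$ by $e^{ix_n\cdot\eta+it_n\phi_n(\eta)}$. This translates $T_ng_n$, leaves $\nu_n$ unchanged, and in case (I) is a symmetry. So we may take $(t_n,x_n)=(0,0)$. Let $g$ be a weak limit of $g_n$. For fixed $t$, the symbol of $T_n$ converges to that of $T$ uniformly on each ball $B$. Hence
\begin{equation}\label{E:Pointwise}
T_ng_{n,B}\to Tg_B\quad\text{pointwise on }\bR^{d+1}.
\end{equation}
Taking $B=A$ gives $|Tg_A(0,0)|\geq c$, so $g\neq0$.

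\textit{Step 4: strong convergence.} Put $u_n:=T_ng_n$ and $u:=Tg$. By tightness, $\|u_n-T_ng_{n,B}\|_q$ and $\|u-Tg_B\|_q$ are small, uniformly in $n$, when $B$ is a large ball about the origin. With \eqref{E:Pointwise}, this shows that $u_n\to u$ locally in measure, and so almost everywhere along a subsequence. The functions $F_n:=|u_n|^{q-2}u_n$ are bounded in $L^{q'}$, and therefore converge weakly to $|u|^{q-2}u$.

Since $\|T_n^*F_n\|_2\leq\bM^q$ and $\langle T_n^*F_n,g_n\rangle=\|u_n\|_q^q\to\bM^q$, expanding the square gives the usual approximate Euler--Lagrange equation $\|T_n^*F_n-\bM^qg_n\|_2\to0$. Pair it with $g$ and use that $T_ng\to u$ in $L^q$:
\[\bM^q\|g\|_2^2=\lim_{n\to\infty}\langle F_n,T_ng\rangle=\|Tg\|_q^q\leq\|T\|^q\|g\|_2^q.\]
As $0<\|g\|_2\leq1$, $\|T\|\leq\bM$ and $q>2$, we conclude that $\|g\|_2=1$ and $\|T\|=\bM$. The first equality gives $g_n\to g$ in $L^2$. The second excludes case (II), by Lemma \ref{L:Asymptotic} and \eqref{E:Strict}. In case (I), each $g_n$ is the image of $f_n$ under a symmetry, and $g$ is an extremal.
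\end{proof}

\section{Existence of extremals}\label{S:Existence}
For $d=2$, the strict inequality \eqref{E:Strict} in the required range is due to Oliveira e Silva and Quilodr\'an \cite[Proposition 6.9]{OQ2018}. For completeness we verify it, following their trial function method.

\begin{proof}[\textbf{Proof of Theorem \ref{T:Existence}}]
By \cite{Foschi2007,HZ2006}, $\mathbf{S}_2^*=2^{-1/2}$ and Gaussians attain it. This settles $\alpha=2$. For $\alpha>2$ put $s:=1/\alpha$. By Theorem \ref{T:Precompactness}, it suffices to show that $2\alpha\sqrt{\alpha-1}\,\bM^4>1$.

Let $\widehat f(\xi):=|\xi|^{(\alpha-2)/4}e^{-|\xi|^\alpha/2}$, so that $\|f\|_2^2=2\pi s\,\Gamma(s+\frac12)$. Let $\lambda$ be the image of the measure $|\xi|^{(\alpha-2)/4}\widehat f(\xi)\ddd\xi$ under $\xi\mapsto(|\xi|^\alpha,\xi)$. Plancherel's theorem gives $\|\lambda*\lambda\|_2^2=2\pi\|Ef\|_4^4$. By convexity, $\lambda*\lambda$ is supported in $\Omega:=\{(\tau,\xi):\tau\geq2^{1-\alpha}|\xi|^\alpha\}$. Direct integration and the duplication formula give
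\[\int e^{-\tau/2}\,(\lambda*\lambda)=\|f\|_2^4,\qquad\int_\Omega e^{-\tau}=2^{3-2s}\pi s\,\Gamma(2s)=4\sqrt\pi\,\Gamma(s+\tfrac12)\Gamma(s+1).\]
By Cauchy--Schwarz, $\|f\|_2^8\leq2\pi\bM^4\|f\|_2^4\int_\Omega e^{-\tau}$. This rearranges to
\[2\alpha\sqrt{\alpha-1}\,\bM^4\geq G(s):=\sqrt{\pi s(1-s)}\;\frac{\Gamma(s+\frac12)}{\Gamma(s+1)}.\]
The function $G$ is log-concave on $(0,1)$, because
\[(\log G)''(s)=-\frac1{2s^2}-\frac1{2(1-s)^2}+\sum_{j\geq1}\frac{(-1)^{j-1}}{(s+j/2)^2}<-4+\frac1{(s+1/2)^2}<0.\]
We have $G(1/2)=1$. The values $\Gamma(0.7)=1.29805\ldots$ and $\Gamma(1.2)=0.91816\ldots$ give
\[G(1/5)>\frac{0.4\cdot1.772\cdot1.298}{0.919}>1.\]
By log-concavity and continuity, $G>1$ on $(1/\alpha_0,1/2)$ for some $\alpha_0>5$.
\end{proof}

\appendix
\section{One geometric lemma}\label{S:Geometry}
The tubes $W_\theta$ of one class in Lemma \ref{L:Key} lie along a conical hypersurface. The next lemma says that every tube of the frozen wave crosses this hypersurface transversally, as observed by Tao \cite{Tao2003}.

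\begin{lemma}\label{L:Geometry}
Let $\phi$ be elliptic and $|\be|=1$. There is $\eps\in(0,1/12]$, depending only on $d$ and the ellipticity constants, with the following property. Let $0<\delta\leq1$, $\eta\in\bR^d$ and $\Theta\subset\delta\bZ^d\cap B(0,3\eps)$. Assume that $\Theta+\eta\subset B(\be,3\eps)$, and that $\phi(\theta+\eta)-\phi(\theta)$ varies by at most $\delta$ on $\Theta$. Then, for all $\sigma\in B(\be,3\eps)$ and $y\in\bR^d$,
\[\sum_{\theta\in\Theta}\int_{1\leq|s|\leq4}\big\langle\delta^{-1}s[\nabla\phi(\theta)-\nabla\phi(\sigma)]-y\big\rangle^{-d-1}\ddd s\lesssim\delta.\]
\end{lemma}
\begin{proof}[\textbf{Proof of Lemma \ref{L:Geometry}}]
Since $y$ is arbitrary, it is enough to treat $s\in[1,4]$. Put $V(\theta):=\nabla\phi(\theta)-\nabla\phi(\sigma)$, so that $|V(\theta)|\geq\kappa/2$ by \eqref{E:Monotone}. Suppose that $(\theta_1,s_1),(\theta_2,s_2)\in\Theta\times[1,4]$ are such that the vector
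\begin{equation}\label{E:Geometry}
s_1V(\theta_1)-s_2V(\theta_2)=s_1[\nabla\phi(\theta_1)-\nabla\phi(\theta_2)]+(s_1-s_2)V(\theta_2)
\end{equation}
has length at most $\delta$. Write $h:=\theta_1-\theta_2$. We show that $|h|+|s_1-s_2|\lesssim\delta$. The implicit constants below do not depend on $\eps$.

First, \eqref{E:Geometry} gives $|s_1-s_2|\lesssim\delta+|h|$. Next, by the mean value theorem, some $\xi$ on the segment $[\theta_1,\theta_2]$ satisfies $|[\nabla\phi(\xi)-\nabla\phi(\xi+\eta)]\cdot h|\leq\delta$. The vector in brackets equals $V(\theta_2)+O(\eps)$, so $|V(\theta_2)\cdot h|\lesssim\delta+\eps|h|$. Taking the inner product of \eqref{E:Geometry} with $h$ and using \eqref{E:Monotone}, we obtain
\[|h|^2\lesssim\delta|h|+(\delta+|h|)(\delta+\eps|h|).\]
For small $\eps$ the term $\eps|h|^2$ can be absorbed. Hence $|h|\lesssim\delta$, and then $|s_1-s_2|\lesssim\delta$.

Now tile $\bR^d$ by cubes of diameter $1$. The pairs $(\theta,s)$ for which $\delta^{-1}sV(\theta)$ lies in a given cube involve $O(1)$ values of $\theta$, and their $s$ lie in an interval of length $O(\delta)$. Summing the suprema of $\langle\,\cdot-y\rangle^{-d-1}$ over the cubes proves the lemma.
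\end{proof}

\begin{thebibliography}{99}

\bibitem{BV2007}
P. B\'egout and A. Vargas. Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation. {\em Trans. Amer. Math. Soc.}, 359(11):5257--5282, 2007.

\bibitem{Bourgain1991}
J. Bourgain. Besicovitch type maximal operators and applications to Fourier analysis. {\em Geom. Funct. Anal.}, 1(2):147--187, 1991.

\bibitem{BOQ2020}
G. Brocchi, D. Oliveira e Silva, and R. Quilodr\'an. Sharp Strichartz inequalities for fractional and higher-order Schr\"odinger equations. {\em Anal. PDE}, 13(2):477--526, 2020.

\bibitem{BOS2026}
B. Bruce, D. Oliveira e Silva, and B. Stovall. Existence of maximizers for $L^p$ Fourier extension from the hyperbolic paraboloid. {\em arXiv:2607.13181}, 2026.

\bibitem{CS2012}
M. Christ and S. Shao. Existence of extremals for a Fourier restriction inequality. {\em Anal. PDE}, 5(2):261--312, 2012.

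\bibitem{DLY2024}
B. Di, N. Liu, and D. Yan. On $L^p$ extremals for Fourier extension estimate to fractional surface. {\em arXiv:2406.10693}, 2024.

\bibitem{DY2022}
B. Di and D. Yan. Sharp Fourier extension on fractional surfaces. {\em arXiv:2209.06981}, 2022.

\bibitem{DY2023}
B. Di and D. Yan. Extremals for $\alpha$-Strichartz inequalities. {\em J. Geom. Anal.}, 33(4):136, 2023.

\bibitem{Foschi2007}
D. Foschi. Maximizers for the Strichartz inequality. {\em J. Eur. Math. Soc.}, 9(4):739--774, 2007.

\bibitem{FLS2016}
R. L. Frank, E. H. Lieb, and J. Sabin. Maximizers for the Stein--Tomas inequality. {\em Geom. Funct. Anal.}, 26(4):1095--1134, 2016.

\bibitem{HZ2006}
D. Hundertmark and V. Zharnitsky. On sharp Strichartz inequalities in low dimensions. {\em Int. Math. Res. Not.}, Art. ID 34080, 2006.

\bibitem{JPS2010}
J.-C. Jiang, B. Pausader, and S. Shao. The linear profile decomposition for the fourth order Schr\"odinger equation. {\em J. Differential Equations}, 249(10):2521--2547, 2010.

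\bibitem{JSS2017}
J.-C. Jiang, S. Shao, and B. Stovall. Linear profile decompositions for a family of fourth order Schr\"odinger equations. {\em arXiv:1410.7520}.

\bibitem{KT1998}
M. Keel and T. Tao. Endpoint Strichartz estimates. {\em Amer. J. Math.}, 120(5):955--980, 1998.

\bibitem{KPV1991}
C. E. Kenig, G. Ponce, and L. Vega. Oscillatory integrals and regularity of dispersive equations. {\em Indiana Univ. Math. J.}, 40(1):33--69, 1991.

\bibitem{Kunze2003}
M. Kunze. On the existence of a maximizer for the Strichartz inequality. {\em Comm. Math. Phys.}, 243(1):137--162, 2003.

\bibitem{Lions1984}
P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case. I. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1(2):109--145, 1984.

\bibitem{MT2004}
G. Mockenhaupt and T. Tao. Restriction and Kakeya phenomena for finite fields. {\em Duke Math. J.}, 121(1):35--74, 2004.

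\bibitem{OQ2018}
D. Oliveira e Silva and R. Quilodr\'an. On extremizers for Strichartz estimates for higher order Schr\"odinger equations. {\em Trans. Amer. Math. Soc.}, 370(10):6871--6907, 2018.

\bibitem{Shao2009}
S. Shao. Maximizers for the Strichartz and the Sobolev--Strichartz inequalities for the Schr\"odinger equation. {\em Electron. J. Differential Equations}, 2009(3):1--13, 2009.

\bibitem{SW2025}
S. Shao and M. Wang. Conditional existence of maximizers for the Tomas--Stein inequality for the sphere. {\em arXiv:2509.10754}, 2025.

\bibitem{Stovall2020}
B. Stovall. Extremizability of Fourier restriction to the paraboloid. {\em Adv. Math.}, 360:106898, 2020.

\bibitem{Tao2001}
T. Tao. Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates. {\em Math. Z.}, 238(2):215--268, 2001.

\bibitem{Tao2003}
T. Tao. A sharp bilinear restriction estimate for paraboloids. {\em Geom. Funct. Anal.}, 13(6):1359--1384, 2003.

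\bibitem{TVV1998}
T. Tao, A. Vargas, and L. Vega. A bilinear approach to the restriction and Kakeya conjectures. {\em J. Amer. Math. Soc.}, 11(4):967--1000, 1998.

\bibitem{Tomas1975}
P. A. Tomas. A restriction theorem for the Fourier transform. {\em Bull. Amer. Math. Soc.}, 81:477--478, 1975.

\bibitem{Wolff2001}
T. Wolff. A sharp bilinear cone restriction estimate. {\em Ann. of Math. (2)}, 153(3):661--698, 2001.

\end{thebibliography}
\end{document}
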